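\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\DD}{\mathbf D}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\dc}{\omega^\bullet}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}

\title[Trace maps for arbitrary morphisms]{Trace maps for arbitrary morphisms of partially proper rigid spaces}
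\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mal\v{c}i\'c proved that Beyer's trace maps are compatible with finite \'etale morphisms of smooth rigid Stein spaces over a perfect field. We show that every morphism of partially proper, possibly singular, rigid spaces over any non-archimedean field has exactly one relative trace compatible with the absolute traces. It commutes with extension of the ground field, gives Grothendieck duality for proper morphisms, and is computed by residues for finite morphisms of smooth spaces of equal dimension. We also show that a good analytic space which carries a continuous trace must be partially proper.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $K$ be a non-archimedean field. A smooth $d$-dimensional rigid Stein space $X$ over $K$ satisfies Serre duality, by work of Chiarellotto \cite{Chi90}, van der Put \cite{vdP92} and Beyer \cite{Bey97}. The duality comes from a trace map $t_X\colon H^d_c(X,\Omega^d_X)\to K$, which Beyer writes down, for perfect $K$, by means of finite projections to a polydisc. Mal\v{c}i\'c \cite{Mal24} studied how this map varies with $X$. For a finite \'etale morphism $\alpha\colon X\to Y$ of smooth connected Stein spaces he proved that $t_X=t_Y\circ H^d_c(t_\alpha)$, where
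\begin{equation}\label{etale}
t_\alpha\colon\alpha_*\Omega^d_X\to\Omega^d_Y,\qquad b\,\alpha^*\eta\mapsto\Tr(b)\,\eta .
\end{equation}
He also proved that $t_X$ is compatible with extension of the ground field.

Formula \eqref{etale} is not available if $\alpha$ is inseparable, if its fibres have positive dimension, or if the spaces are singular. Our main result is that the equation $t_X=t_Y\circ H_c(t_\alpha)$ nevertheless always has a unique solution. To each partially proper space $X$ we attach a dualizing complex $\dc_X\in\DD^b_\coh(X)$ and a trace $t_X\colon H^0_c(X,\dc_X)\to K$. On Stein spaces they give Serre duality (Proposition \ref{stein}). If $X$ is smooth of pure dimension $d$, then $\dc_X=\Omega^d_X[d]$ (Proposition \ref{smooth}). If in addition $X$ is Stein and $K$ is perfect, then $t_X$ is Beyer's trace (Corollary \ref{beyer}).

\begin{introthm}[Theorems \ref{trace}, \ref{unique}, \ref{bc}, \ref{finite} and Corollary \ref{proper}]\label{A}
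Let $\alpha\colon X\to Y$ be any morphism of partially proper spaces over $K$. There is exactly one morphism $t_\alpha\colon R\alpha_!\dc_X\to\dc_Y$ in the derived category of $\cO_Y$-modules for which the diagram
\[
\begin{tikzcd}[column sep=large]
H^0_c(Y,R\alpha_!\dc_X)\arrow[r,"H^0_c(t_\alpha)"]\arrow[d,equal]&H^0_c(Y,\dc_Y)\arrow[d,"t_Y"]\\
H^0_c(X,\dc_X)\arrow[r,"t_X"]&K
\end{tikzcd}
\]
commutes. It has the following properties.
\begin{enumerate}[\normalfont(i)]
\item It is compatible with composition and with every complete extension of $K$.
\item If $\alpha$ is proper and $A\in\DD_\coh(X)$, it induces an isomorphism
\[R\alpha_*R\sHom(A,\dc_X)\cong R\sHom(R\alpha_*A,\dc_Y).\]
\item If $\alpha$ is finite and $X,Y$ are smooth of pure dimension $d$, it is given by the residue formula \eqref{taylor}. For \'etale $\alpha$ this is \eqref{etale}.
\end{enumerate}
\end{introthm}

This contains both main theorems of \cite{Mal24}; the statements there about duality pairings are special cases of Corollaries \ref{pairing} and \ref{bcpairing}. The uniqueness holds without any continuity condition on $t_\alpha$.

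Existence follows from a duality theorem over a base which may have boundary, such as an affinoid. To keep track of topologies we replace a complex $A$ by the complex $c_0(A)$ of ``null sequences in $A$''. It is a complex of modules over a sheaf $\Lambda_X$ of infinite matrices (\S\ref{null}).

\begin{introthm}[Theorems \ref{coherent}, \ref{bc} and Proposition \ref{transitive}]\label{B}
Let $f\colon X\to Y$ be any partially proper morphism of good spaces, and let $G\in\DD^+_\coh(Y)$. There is an object $f^!G\in\DD^+_\coh(X)$ such that
\[\Hom_{\DD(X)}(A,f^!G)=\Hom_{\DD(\Lambda_Y)}\bigl(Rf_!\,c_0(A),c_0(G)\bigr)\]
naturally for all complexes $A$ of $\cO_X$-modules. Its formation is compatible with composition and with extension of the ground field.
\end{introthm}

Finally, the remaining hypothesis in Theorem \ref{A} cannot be weakened.

\begin{introthm}[Theorem \ref{converse}]\label{C}
A good space $X$ is partially proper if and only if there are $\omega\in\DD^+_\coh(X)$ and a continuous linear form on $H^0_c(X,\omega)$ whose duality pairing is non-zero for the skyscraper sheaf of every rigid point.
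\end{introthm}

The closest earlier results, besides \cite{Mal24}, concern smooth morphisms. Abe and Lazda \cite{AL} construct traces for smooth partially proper morphisms, compatible with composition and with smooth divisors. For smooth proper varieties, Lan, Liu and Zhu \cite[\S4.1]{LLZ} prove compatibility with modifications and Gysin maps. Rodr\'iguez Camargo \cite{RC} and Soor \cite{Soo} work with six-functor formalisms for solid and ind-Banach modules. There $f^!$ and its counit exist and compose for formal reasons, and both authors identify $f^!$ for smooth $f$ (partially proper in \cite{Soo}). We work with ordinary $\cO$-modules and assume no smoothness. To our knowledge, the uniqueness in Theorem \ref{A}, the compatibility of Beyer's trace with arbitrary morphisms, and Theorem \ref{C} have no counterpart in these papers.

For singular spaces, the models are the complex analytic theorems of Ramis, Ruget and Verdier \cite{RR70,RRV,RR74}. Duality on singular affinoid dagger spaces is noted in \cite[\S14.7]{LZ}, following Grosse-Kl\"onne, and our Proposition \ref{stein} is its analogue for Stein spaces. Duality for proper morphisms has been approached through GAGA \cite{LM} and through formal models \cite{Zav}. We define $f^!$ by Brown representability as in \cite{Nee}, and use embeddings into polydiscs as in \cite{vdP92,AL}. Comparing traces on local cohomology is the method of \cite{Bey97,Mal24}. The use of null sequences is borrowed in spirit from the condensed mathematics of Clausen and Scholze.

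We treat only good spaces. This is no restriction in Theorem \ref{A}. Over a general rigid base, Theorem \ref{B} applies above each affinoid, and we do not carry out the gluing.

\subsection*{Notation and conventions}
The field $K$ is complete and nontrivially valued. It need not be perfect or spherically complete. We use Berkovich's language \cite{Ber90,Ber93}, and ``affinoid'' means strictly affinoid. A \emph{space} is a separated strictly $K$-analytic space of finite dimension which is \emph{good}: every point has an affinoid neighbourhood. A point $x$ is \emph{rigid} if its residue field $\kappa(x)$ is finite over $K$. We then also regard $\kappa(x)$ as a coherent skyscraper sheaf. We write $\D$ for the closed unit disc, and $\Delta$ for an open polydisc $\{|T_k|<r_k\}$ of some dimension $n\geq1$.

Sheaves live on the underlying locally compact Hausdorff space. Coherent sheaves and their cohomology agree with those of the associated rigid space \cite[\S\S1.3, 1.6]{Ber93}. Finite unions of affinoids are cofinal among compact sets, so $H^*_c$ is the compactly supported cohomology of \cite{Bey97,Mal24}. Quasi-Stein open subsets form a basis of the topology. Theorems A and B hold on them \cite{Kie67b}, and the sections of a coherent sheaf over such a subset form a Fr\'echet space of countable type.

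We write $\DD(X)$ for the unbounded derived category of $\cO_X$-modules; the subscript $\coh$ means coherent cohomology. An affinoid of dimension $d$ has topological dimension at most $d$ \cite[3.2.6]{Ber90}. Hence every $f_!$ has finite cohomological dimension, and $Rf_!$ is defined on unbounded complexes, commutes with direct sums and is compatible with composition \cite{KS90,Spa}.

A morphism is \emph{partially proper} if it has no boundary. This class contains open immersions and proper morphisms, and is stable under composition and field extension. If $gf$ is partially proper, so is $f$. Stein spaces are partially proper over $K$. See \cite[\S\S2.5, 3.1]{Ber90}.

A \emph{chart} for $f\colon X\to Y$ is an open $W\subseteq X$ with a closed $Y$-immersion $i\colon W\to V\times\Delta$, where $V\subseteq Y$ is open. If $f$ is partially proper, charts form a basis of the topology. Indeed, take small affinoid neighbourhoods $W_0$ of a point $x$ and $V_0\supseteq f(W_0)$ of $f(x)$. By the definition of the relative interior, $W_0$ has a closed immersion into a closed polydisc over $V_0$ which sends $x$ into the open polydisc $V_0\times\Delta$. If $V$ is the interior of $V_0$ in $Y$, then $W=W_0\cap(V\times\Delta)$ has no boundary over $Y$, so it is open in $X$. For these charts $i_*\cO_W$ has a resolution by finite free modules.

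\section{Sheaves of null sequences}\label{null}

\subsection{The functor $c_0$}
Let $U$ be an open subset of a space $X$. Let $\cN_X(U)$ be the module of sequences $(g_m)_{m\geq0}$ in $\cO(U)$ which tend to zero in $\cO(W)$ for every affinoid $W\subseteq U$. Let $\Lambda_X(U)$ be the ring of $\N\times\N$-matrices whose columns lie in $\cN_X(U)$ and whose set of entries is bounded in every such $\cO(W)$. Then $\Lambda_X$ is a sheaf of non-commutative $\cO_X$-algebras acting on $\cN_X$ from the left. If $e$ is the matrix unit in position $(0,0)$, then
\[\cN_X=\Lambda_Xe,\qquad e\Lambda_Xe=\cO_X .\]
For an $\cO_X$-module $A$ we define the left $\Lambda_X$-module $c_0(A)=\cN_X\otimes_{\cO_X}A$.

\begin{lemma}\label{c0}
\begin{enumerate}[\normalfont(i)]
\item The functor $c_0$ is exact. The induced functor $\DD(X)\to\DD(\Lambda_X)$ is fully faithful, with right adjoint $M\mapsto eM$.
\item If $F$ is coherent, $c_0(F)$ is the sheaf of null sequences of sections of $F$. It has no higher cohomology on quasi-Stein open subsets.
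\end{enumerate}
\end{lemma}
\begin{proof}
Let $q\colon X\times\D\to X$ be the projection, so that $\cN_X=q_*\cO$. For an affinoid algebra $R$, the ring $R\langle T\rangle$ is flat over $R$, and $M\otimes_RR\langle T\rangle=M\langle T\rangle$ for finite $M$. Passing to stalks, we see that $\cN_X$ is flat and that $c_0(F)=q_*q^*F$. The exact functor $M\mapsto eM=\sHom_{\Lambda_X}(\cN_X,M)$ is right adjoint to $c_0$, and $e\,c_0(A)=A$. This proves (i).

If $U$ is quasi-Stein, so is $U\times\D$. Theorem B gives first $R^jq_*q^*F=0$ and then $H^j(U,q_*q^*F)=0$ for $j>0$.
\end{proof}

A morphism $f\colon X\to Y$ induces a ring map $f^{-1}\Lambda_Y\to\Lambda_X$. We put
\[f_\natural=Rf_!\circ c_0\colon\DD(X)\to\DD(\Lambda_Y).\]
Since $e f_\natural A=Rf_!A$, adjunction gives a natural map
\begin{equation}\label{can}
c_0(Rf_!A)\to f_\natural A .
\end{equation}

\begin{lemma}\label{commute}
The map \eqref{can} is an isomorphism in each of the following cases:
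\begin{enumerate}[\normalfont(a)]
\item $f$ is an open immersion or is finite;
\item $A=\kappa(x)$ for a rigid point $x$;
\item $f$ is proper and $A\in\DD_\coh(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Case (a) is checked on stalks, using $f_*\cN_X=\cN_Y\otimes f_*\cO_X$ for finite $f$. In case (b), both sides are the skyscraper sheaf at $f(x)$ of null sequences in $\kappa(x)$.

In case (c), both sides have finite cohomological amplitude, so we may take $A$ to be a coherent sheaf. Let $V\subseteq Y$ be affinoid, and let $C^\bullet$ be the \v Cech complex of $A$ for a finite affinoid covering of $f^{-1}(V)$. This is a complex of Banach $\cO(V)$-modules with finitely generated cohomology \cite{Kie67a}. By the open mapping theorem and the closedness of submodules of finite modules, its differentials have closed image. Hence
\[H^j(C^\bullet\langle T\rangle)=H^j(C^\bullet)\otimes_{\cO(V)}\cO(V)\langle T\rangle .\]
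The colimit over the affinoid neighbourhoods $V$ of a point gives the assertion on stalks.
\end{proof}

\subsection{The residue map on a polydisc}
Let $p\colon Y\times\Delta\to Y$ be the projection. For $0<s<1$ let $\Delta_s\subset\Delta$ be the open polydisc with radii $sr_k$. For a coherent sheaf $G$ on $Y$ put $p^\sharp G=p^*G\otimes\Omega^n_{Y\times\Delta/Y}[n]$. We use multi-index notation, with $\nu+1=(\nu_1+1,\dots,\nu_n+1)$.

\begin{lemma}\label{series}
The complex $p_\natural p^\sharp G$ is concentrated in degree $0$. It is the sheaf of series
\[\xi=\sum_{\nu\in\N^n}a_\nu T^{-\nu-1}\,dT,\qquad a_\nu\in c_0(G),\]
such that, locally on $Y$, the norms $|a_\nu|(sr)^{-\nu}$ are bounded for some $s<1$.
\end{lemma}
\begin{proof}
For a quasi-Stein open $V\subseteq Y$ let $Z_s=V\times\{|T_k|\le sr_k\text{ for all }k\}$. The sheaf $R^jp_!(-)$ is associated with $V\mapsto\varinjlim_sH^j_{Z_s}(V\times\Delta,-)$. For $I\subseteq\{1,\dots,n\}$ let $U_I\subseteq V\times\Delta$ be given by $|T_k|>sr_k$ for $k\in I$. These sets are quasi-Stein. By Lemma \ref{c0}, the augmented \v Cech complex with terms $\bigoplus_{|I|=j}\Gamma(U_I,c_0(p^*G))$ therefore computes cohomology with support in $Z_s$.

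Laurent expansion gives $\Gamma(U_I,c_0(p^*G))=\bigoplus_{J\subseteq I}L_J$, where $L_J$ consists of the series whose exponents are negative exactly at the indices in $J$. The space $L_J$ does not depend on $I$. Its contribution to the complex is acyclic unless $J=\{1,\dots,n\}$. Thus only $L_{\{1,\dots,n\}}$ survives, in degree $n$.
\end{proof}

Passing from \v Cech cocycles to cohomology with supports involves a sign depending only on $n$. We fix it so as to agree with \cite[Corollary 1.2.5]{Bey97}. Define the $\Lambda_Y$-linear map
\[\res\colon p_\natural p^\sharp G\to c_0(G),\qquad\xi\mapsto a_0 .\]
The proof shows that it is compatible with restriction to open subsets of $Y$ and with extension by zero from $Y\times\Delta_s$.

Let $P=p_\natural p^\sharp\cO_Y$, and let $P_s\subseteq P$ be the subsheaf on which the bound in Lemma \ref{series} holds for a given $s$. Choose $\lambda_\nu\in K^\times$ such that $|\lambda_\nu|/(sr)^\nu$ is bounded above and away from $0$. Index the standard basis vectors $\delta_\nu$ of $\cN_Y$ by $\N^n$, and put $\xi_s=\sum_\nu\lambda_\nu\delta_\nu T^{-\nu-1}dT$. A section $\xi$ of $P_s$ equals $m\xi_s$ for a unique section $m$ of $\Lambda_Y$, namely the matrix with columns $a_\nu/\lambda_\nu$. Therefore
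\begin{equation}\label{free}
P=\bigcup_{s<1}P_s,\qquad P_s=\Lambda_Y\xi_s\ \text{ is free of rank one.}
\end{equation}

\begin{lemma}\label{disc}
If $Y$ is quasi-Stein, the map $u\mapsto\res\circ\, p_\natural(u)$ is a bijection
\[\Ext^j(p^\sharp\cO_Y,p^\sharp G)\to\Ext^j_{\Lambda_Y}(P,c_0(G))\]
for every $j$.
\end{lemma}
\begin{proof}
The source is $H^j(Y\times\Delta,p^*G)$, which vanishes for $j\ne0$. By \eqref{free} and Lemma \ref{c0}, $\RHom_{\Lambda_Y}(P_s,c_0(G))$ is the space of null sequences in $G(Y)$, placed in degree $0$.

Let $E_s$ be the Fr\'echet space of series $g=\sum g_\nu T^\nu$ with $\lambda_\nu g_\nu\to0$ in $G(Y)$. Such a series defines the homomorphism $\xi\mapsto\res(g\xi)=\sum a_\nu g_\nu$ on $P_s$, which sends $\xi_s$ to $(\lambda_\nu g_\nu)_\nu$. So $\Hom_{\Lambda_Y}(P_s,c_0(G))=E_s$, and the transition maps are the inclusions. They have dense image, whence $R^1\varprojlim E_s=0$ by the Mittag-Leffler theorem \cite[$0_{\rm III}$, 13.2.4]{EGA}. It follows that
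\[\RHom_{\Lambda_Y}(P,c_0(G))=\varprojlim_sE_s=\Gamma(Y\times\Delta,p^*G).\]
A section $g$ acts on \v Cech cocycles by multiplication, so this identification is inverse to the map in the statement.
\end{proof}

\section{Duality for partially proper morphisms}

\subsection{The functor $f^!$}
Let $f\colon X\to Y$ be any morphism of spaces. The functor $f_\natural$ commutes with direct sums. By Brown representability for the derived category of a Grothendieck category \cite[\S14.3]{KS06}, it has a triangulated right adjoint.

\begin{definition}
For $G\in\DD(Y)$, let $f^!G$ be the value of this adjoint at $c_0(G)$, so that
\[\Hom_{\DD(X)}(A,f^!G)=\Hom_{\DD(\Lambda_Y)}(f_\natural A,c_0(G)).\]
Let $\tau_f\colon f_\natural f^!G\to c_0(G)$ be the counit. Applying $M\mapsto eM$ to it gives the \emph{trace} $\tr_f\colon Rf_!f^!G\to G$.
\end{definition}

For a second morphism $g\colon Y\to S$ we have $(gf)_\natural=Rg_!f_\natural$. Thus $\tau_g\circ Rg_!(\tau_f)$ corresponds to a morphism
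\[\gamma\colon f^!g^!\to(gf)^! .\]
These morphisms are associative, because both maps $f^!g^!h^!\to(hgf)^!$ correspond to $\tau_h\circ Rh_!(\tau_g)\circ R(hg)_!(\tau_f)$.

\begin{lemma}\label{formal}
\begin{enumerate}[\normalfont(i)]
\item There is an integer $N$ with $f^!\DD^{\geq m}\subseteq\DD^{\geq m-N}$ for all $m$.
\item Suppose that \eqref{can} is an isomorphism for $A$. Then $\tr_f$ induces an isomorphism $\RHom(A,f^!G)\cong\RHom(Rf_!A,G)$, and $\RHom(A,\gamma)$ is an isomorphism.
\item If $f$ is an open immersion, $f^!$ is restriction. If $f$ is finite, then $f_*f^!G=R\sHom(f_*\cO_X,G)$ and $\tr_f$ is evaluation at $1$. In both cases $\gamma$ is an isomorphism. It is also an isomorphism if $g$ is an open immersion.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take $N$ to be the cohomological dimension of $f_!$. The first assertion of (ii) holds because $c_0$ is fully faithful. For $H\in\DD(S)$ it gives
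\[\Hom(A,f^!g^!H)=\Hom(Rf_!A,g^!H)=\Hom(g_\natural Rf_!A,c_0(H))=\Hom((gf)_\natural A,c_0(H)),\]
and this bijection is composition with $\gamma$.

By (ii) and Lemma \ref{commute}(a), if $f$ is finite or an open immersion, then $f^!$ is right adjoint to $f_!$ and $\gamma$ is an isomorphism. The last assertion of (iii) holds because extension by zero of $\Lambda$-modules is left adjoint to restriction.
\end{proof}

\begin{lemma}\label{points}
If $C\in\DD^+_\coh(X)$ and $\RHom(\kappa(x),C)=0$ for every rigid point $x$, then $C=0$.
\end{lemma}
\begin{proof}
The hypothesis says that $\RHom_{\cO_x}(\kappa(x),C_x)=0$. The Koszul complex $\mathcal K$ on generators of the maximal ideal of $\cO_x$ has cohomology of finite length, so $\RHom_{\cO_x}(\mathcal K,C_x)=0$. Nakayama's lemma, applied to one generator at a time, gives $C_x=0$. A coherent sheaf which vanishes at all rigid points is zero.
\end{proof}

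\subsection{The coherence theorem}
For a coherent sheaf $G$ on $Y$, the residue map corresponds to a morphism $\theta\colon p^\sharp G\to p^!G$ on $Y\times\Delta$.

\begin{theorem}\label{coherent}
The morphism $\theta$ is an isomorphism. For every partially proper $f\colon X\to Y$, the functor $f^!$ maps $\DD^+_\coh(Y)$ to $\DD^+_\coh(X)$.
\end{theorem}
\begin{proof}
Let $Q$ be the cone of $\theta$. It is bounded below by Lemma \ref{formal}(i). We first show that
\begin{equation}\label{orth}
\RHom(F,Q)=0\quad\text{for every coherent sheaf $F$ on $Y\times\Delta$.}
\end{equation}
Let $V\subseteq Y$ be a quasi-Stein open subset contained in an affinoid, and let $s<1$. By Lemma \ref{formal}(iii) and the compatibilities of $\res$, the restriction of $\theta$ to $V\times\Delta_s$ is the morphism $\theta$ of that polydisc. So $R\Gamma(V\times\Delta_s,Q)=0$ by Lemma \ref{disc}. Since $V\times\Delta_s$ lies in an affinoid, $F$ has a left resolution by finite free modules on it. As $Q$ is bounded below, $\RHom_{V\times\Delta_s}(F,Q)=0$. These $V$ form a basis, so the derived direct image of $R\sHom(F,Q)$ under $Y\times\Delta_s\to Y$ vanishes. Taking sections and then $R\varprojlim_s$ proves \eqref{orth}.

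Now let $W\subseteq Y\times\Delta$ be any chart for $p$, with closed immersion $i\colon W\to V\times\Delta_1$, where $\Delta_1$ is another polydisc. Write $p_1,\theta_1,Q_1$ for the data attached to $V\times\Delta_1$ and $G|_V$. By Lemma \ref{formal}(iii) we have a morphism
\[\psi=i^!(\theta_1)\colon\ i^!p_1^\sharp G\to i^!p_1^!G=(p^!G)|_W ,\]
whose source lies in $\DD^+_\coh(W)$. For coherent $F$ on $W$, \eqref{orth} gives
\begin{equation}\label{orth2}
\RHom(F,\operatorname{cone}\psi)=\RHom(i_*F,Q_1)=0 .
\end{equation}
In particular $\theta|_W=\psi\circ\phi$ for a morphism $\phi\colon(p^\sharp G)|_W\to i^!p_1^\sharp G$.

Let $x\in W$ be rigid. The functor $\RHom_W(\kappa(x),-)$ inverts $\psi$ by \eqref{orth2}. It inverts $\theta|_W$ by \eqref{orth}, because the extension by zero of $\kappa(x)$ is coherent on $Y\times\Delta$. Hence it inverts $\phi$, and $\phi$ is an isomorphism by Lemma \ref{points}. So $Q|_W\cong\operatorname{cone}\psi$, and \eqref{orth2} gives $R\Gamma(W,Q)=0$. Charts form a basis, so $Q=0$.

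For the second assertion, Lemma \ref{formal}(i) and truncation reduce us to a coherent sheaf $G$. On a chart for $f$ we then have $f^!G=i^!p^\sharp G$, which has coherent cohomology.
\end{proof}

\begin{corollary}\label{proper}
If $f$ is proper, $A\in\DD_\coh(X)$ and $G\in\DD^+_\coh(Y)$, then $\tr_f$ induces an isomorphism $Rf_*R\sHom(A,f^!G)\cong R\sHom(Rf_*A,G)$.
\end{corollary}
\begin{proof}
Apply Lemmas \ref{commute}(c) and \ref{formal} over each open subset of $Y$.
\end{proof}

\subsection{Serre duality on Stein spaces}
For a partially proper $f\colon X\to S$ put $\dc_{X/S}=f^!\cO_S$ and $t_{X/S}=\tr_f$. If $S$ is the base point, we write $\dc_X$ and $t_X\colon H^0_c(X,\dc_X)\to K$. On a chart,
\[i_*\dc_W=R\sHom(i_*\cO_W,\Omega^n_\Delta)[n].\]
The local rings of $\Delta$ are regular of dimension at most $n$. Hence $\dc_X$ is bounded, and biduality for perfect complexes gives
\begin{equation}\label{end}
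R\sHom(\dc_X,\dc_X)=\cO_X .
\end{equation}
For $\xi\in H^j_c(X,A)$ and $\phi\in\Ext^{-j}(A,\dc_X)$ we put $\langle\xi,\phi\rangle_X=t_X(\phi(\xi))$. If $X$ is Stein and $A\in\DD^b_\coh(X)$, then $\Ext^{-j}(A,\dc_X)$ is the Fr\'echet space of sections of the coherent sheaf $\mathcal Ext^{-j}(A,\dc_X)$. We denote continuous duals by $(-)^\vee$.

\begin{proposition}\label{stein}
If $X$ is Stein and $A\in\DD^b_\coh(X)$, the pairing induces bijections $H^j_c(X,A)\cong\Ext^{-j}(A,\dc_X)^\vee$.
\end{proposition}
\begin{proof}
Let $\mathcal E=\mathcal Ext^{-j}(A,\dc_X)$. Suppose first that $X=\Delta$, so that $\dc_X=\Omega^n[n]$ and $t_X$ is the residue. For $A=\cO$ the assertion follows from Lemma \ref{series}, after applying $e$.

For general $A$, a class $\xi$ comes from some $\Delta_s$, on which $\mathcal E$ is generated by sections $\phi_1,\dots,\phi_m$. The resulting map $\cO(\Delta_s)^m\to\mathcal E(\Delta_s)$ is surjective, hence open. Its composite with $\langle\xi,-\rangle$ is $(g_k)\mapsto\sum\res(g_k\phi_k(\xi))$, which is continuous. So the pairing defines a natural map $H^0_c(\Delta,A)\to\Hom(A,\dc_\Delta)^\vee$. Both sides are cohomological functors of $A$. For the right side this follows from the open mapping theorem and the Hahn--Banach theorem, which holds for spaces of countable type over any $K$ \cite[\S4.2]{PGS}. The map is therefore bijective on the thick subcategory $\mathcal T$ generated by $\cO$.

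In general, write $X=\bigcup W_k$ with affinoids $W_k\Subset W_{k+1}$. Embed $W_{k+1}$ as a closed subspace of some $\D^n$ so that $W_k$ lies in the open unit polydisc $\Delta$. Then $U_k=W_{k+1}\cap\Delta$ is a chart, with immersion $i$. The cohomology sheaves of $i_*(A|_{U_k})$ come from finite modules over a Tate algebra, which is regular. So $i_*(A|_{U_k})\in\mathcal T$, and the assertion holds on $U_k$ by Lemma \ref{formal}. Finally, $H^j_c(X,A)=\varinjlim H^j_c(U_k,A)$. Since $\mathcal E(X)$ is dense in each $\mathcal E(W_k)$, we also have $\mathcal E(X)^\vee=\varinjlim\mathcal E(W_k)^\vee=\varinjlim\mathcal E(U_k)^\vee$.
\end{proof}

\section{The relative trace map}

\subsection{Existence}

\begin{proposition}\label{transitive}
Let $f\colon X\to Y$ and $g\colon Y\to S$ be partially proper, and let $H\in\DD^+_\coh(S)$. Then $\gamma\colon f^!g^!H\to(gf)^!H$ is an isomorphism.
\end{proposition}
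\begin{proof}
Its cone $C$ lies in $\DD^+_\coh(X)$ by Theorem \ref{coherent}. Lemmas \ref{commute}(b) and \ref{formal}(ii) give $\RHom(\kappa(x),C)=0$ for every rigid $x$. Now apply Lemma \ref{points}.
\end{proof}

Let $X$ and $Y$ be partially proper over a space $S$, and let $g\colon Y\to S$ be the structure map. Every $S$-morphism $\alpha\colon X\to Y$ is partially proper. We define its \emph{relative trace map} as the composite
\[t_\alpha\colon R\alpha_!\dc_{X/S}\xrightarrow{\gamma^{-1}}R\alpha_!\alpha^!\dc_{Y/S}\xrightarrow{\tr_\alpha}\dc_{Y/S}.\]

\begin{theorem}\label{trace}
We have $t_{X/S}=t_{Y/S}\circ Rg_!(t_\alpha)$. For composable morphisms, $t_{\alpha_2\alpha_1}=t_{\alpha_2}\circ R\alpha_{2!}(t_{\alpha_1})$.
\end{theorem}
\begin{proof}
By definition, $\tau_{g\alpha}\circ(g\alpha)_\natural(\gamma)=\tau_g\circ Rg_!(\tau_\alpha)$. Applying $e$ gives the first formula. The second follows from the same identity for $\alpha_1,\alpha_2$ and the associativity of $\gamma$.
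\end{proof}

\subsection{Uniqueness}
We use Verdier duality in its covariant form \cite[Theorem 5.5.5.1]{HA}. On a locally compact Hausdorff space, the functor $M\mapsto(U\mapsto R\Gamma_c(U,M))$ is an equivalence from sheaves to cosheaves with values in the derived $\infty$-category of $K$. The bounded below derived category of sheaves of $K$-vector spaces is a full subcategory of the former \cite[\S2.1.2]{SAG}.

\begin{lemma}\label{cosheaf}
Let $\mathcal B$ be a basis of the topology of a space $Y$, stable under intersections of two sets. Let $A,C\in\DD^+(Y)$. Suppose that $H^j_c(U,A)=0$ for $j>0$ and all open $U$, and that $H^j_c(V,C)=0$ for $j<0$ and all $V\in\mathcal B$. If $u\colon A\to C$ satisfies $H^0_c(V,u)=0$ for all $V\in\mathcal B$, then $u=0$.
\end{lemma}
\begin{proof}
Call a bounded below complex of sheaves of $K$-vector spaces \emph{connective} if it satisfies the hypothesis on $A$. We write $\Ext_K$ for extensions of such complexes.

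A cosheaf is the left Kan extension of its restriction to $\mathcal B$. Indeed, the members of $\mathcal B$ contained in an open set $U$ generate a covering sieve, and they are cofinal in it because $\mathcal B$ is stable under intersections. So $K$-linear maps $M\to C$ are the same as maps $R\Gamma_c(-,M)\to R\Gamma_c(-,C)$ of functors on $\mathcal B$. If $M$ is connective, the first functor takes values in degrees $\le0$ and the second in degrees $\geq0$. Hence $\Ext^j_K(M,C)=0$ for $j<0$, and an element of $\Ext^0_K(M,C)$ is determined by its effect on the groups $H^0_c(V,-)$. In particular $u$ is zero as a $K$-linear morphism. It remains to show that $\Ext^0_{\cO}(A,C)\to\Ext^0_K(A,C)$ is injective.

If $M$ is connective, the long exact sequence gives $H^j_c(Z,M)=0$ for $j>0$ and all locally closed $Z$. Taking points for $Z$, we see that $M$ lies in degrees $\le0$. As a sheaf of $K$-vector spaces, $\cO_Y$ is the filtered union of the subsheaves generated by finitely many local sections. Each of these has a finite filtration whose graded pieces are quotients of sheaves $K_U$ with $U$ open, hence of the form $K_Z$. Therefore $\cO_Y\otimes_KM$ is connective.

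Now let $M$ be a connective complex of $\cO_Y$-modules, and let $M_1$ be the kernel of $\cO_Y\otimes_KM\to M$. It is a $K$-linear direct summand, so it is connective. There are exact sequences
\[\Ext^{j-1}_\cO(M_1,C)\to\Ext^j_\cO(M,C)\to\Ext^j_K(M,C).\]
If $C\in\DD^{\geq m}$, then $\Ext^j_\cO(M,C)=0$ for $j<m$ and all connective $M$. Induction on $j$ extends this to all $j<0$. The sequence for $j=0$ now gives the required injectivity.
\end{proof}

\begin{theorem}\label{unique}
Let $\alpha\colon X\to Y$ be a morphism of partially proper spaces over $K$. Then $t_\alpha$ is the only morphism $u\colon R\alpha_!\dc_X\to\dc_Y$ in $\DD(Y)$ with $t_Y\circ H^0_c(u)=t_X$.
\end{theorem}
\begin{proof}
The Stein open subsets of a partially proper space form a basis, since they include the charts. They are stable under intersections, by separatedness. For such a subset $V$, Proposition \ref{stein} and \eqref{end} give
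\[H^0_c(V,\dc_V)=\cO(V)^\vee,\qquad H^j_c(V,\dc_V)=0\quad(j\neq0).\]
By the Mayer--Vietoris sequence and passage to filtered unions, $H^j_c(U,\dc_X)=0$ for $j>0$ and every open $U\subseteq X$. So Lemma \ref{cosheaf} applies to $A=R\alpha_!\dc_X$ and $C=\dc_Y$.

Let $v=u-t_\alpha$, so that $t_Y\circ H^0_c(v)=0$. For $V\subseteq Y$ Stein, $\xi\in H^0_c(V,A)$ and $h\in\cO(V)$, we have
\[\langle v(\xi),h\rangle_V=t_Y(v(h\xi))=0 .\]
Hence $v(\xi)=0$, and the lemma gives $v=0$.
\end{proof}

\subsection{Consequence for the duality pairings}

\begin{corollary}\label{pairing}
Let $\alpha$ be as in Theorem \ref{unique}, let $A\in\DD(X)$, and let $v\colon G\to R\alpha_!A$ be a morphism in $\DD(Y)$. For $\xi\in H^j_c(Y,G)$ and $\phi\in\Ext^{-j}(A,\dc_X)$,
\[\langle v(\xi),\phi\rangle_X=\langle\xi,\ t_\alpha\circ R\alpha_!(\phi)\circ v\rangle_Y .\]
\end{corollary}
\begin{proof}
Evaluate the identity of Theorem \ref{trace} on $\phi(v(\xi))$.
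\end{proof}

For proper $\alpha$ one can take $v$ to be the adjunction map $G\to R\alpha_*L\alpha^*G$. For finite \'etale $\alpha$ this is the second diagram in \cite[Theorem 1]{Mal24}.

\section{Extending the ground field}

Let $K'/K$ be a complete extension. We denote base change by a prime. The projections $\pi\colon X'\to X$ are flat maps of ringed spaces and are topologically proper. So $Rf_!R\pi_*=R\pi_*Rf'_!$, and pullback of null sequences gives
\[\rho\colon f_\natural A\to R\pi_*f'_\natural A' .\]
For $f=\mathrm{id}$ this is a map $c_0(G)\to R\pi_*c_0(G')$. Let $\pi^\Lambda=\Lambda_{Y'}\otimes^L_{\pi^{-1}\Lambda_Y}\pi^{-1}(-)$ be the left adjoint of $R\pi_*$ on $\Lambda$-modules.

\begin{lemma}\label{bclemma}
If $f$ is partially proper, the map $\pi^\Lambda f_\natural A\to f'_\natural A'$ adjoint to $\rho$ is an isomorphism for all $A\in\DD(X)$.
\end{lemma}
\begin{proof}
The objects $A$ for which this holds form a triangulated subcategory closed under direct sums. If $f=p$ is the projection of a polydisc, this subcategory contains $\cO$ by \eqref{free}, because $\rho$ sends the generator $\xi_s$ to the generator $\xi_s$ over $K'$. So it contains every sheaf with a free resolution.

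For general $f$, let $j\colon W\to X$ be a chart such that $i_*\cO_W$ has a free resolution. The complex $f_\natural j_!\cO_W$ is the extension by zero of $p_\natural i_*\cO_W$, and likewise over $K'$. So the assertion holds for $j_!\cO_W$. These sheaves generate $\DD(X)$ under cones, shifts and direct sums.
\end{proof}

\begin{theorem}\label{bc}
Let $f\colon X\to Y$ be partially proper and $G\in\DD^+_\coh(Y)$. There is a unique morphism $\beta\colon(f^!G)'\to f'^!G'$ with
\begin{equation}\label{beta}
R\pi_*\bigl(\tau_{f'}\circ f'_\natural(\beta)\bigr)\circ\rho=\rho\circ\tau_f .
\end{equation}
It is an isomorphism, compatible with $\gamma$ and $\theta$. In particular $(\dc_{X/S})'=\dc_{X'/S'}$, and for every relative trace map the following square commutes:
\[
\begin{tikzcd}[column sep=large]
R\alpha_!\dc_{X/S}\arrow[r,"t_\alpha"]\arrow[d]&\dc_{Y/S}\arrow[d]\\
R\pi_*R\alpha'_!\dc_{X'/S'}\arrow[r,"R\pi_*t_{\alpha'}"]&R\pi_*\dc_{Y'/S'}.
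\end{tikzcd}
\]
\end{theorem}
\begin{proof}
By Lemma \ref{bclemma},
\[\Hom((f^!G)',f'^!G')=\Hom(f'_\natural(f^!G)',c_0(G'))=\Hom(f_\natural f^!G,R\pi_*c_0(G')).\]
This gives existence and uniqueness, and hence naturality in $G$. Pasting the identities \eqref{beta} for $f$ and $g$ gives the identity for $gf$, so $\beta$ is compatible with $\gamma$. It is compatible with $\theta$ because $\rho$ commutes with $\res$. Applying $e$ to \eqref{beta} gives the square.

To see that $\beta$ is an isomorphism, we may assume by Lemma \ref{formal} that $G$ is a sheaf and that $f=p\circ i$ is given by a chart. For $p$ the assertion follows from compatibility with $\theta$. For $i$ and $C\in\DD^+_\coh$, the identity \eqref{beta} shows that $i'_*\beta$ is the usual map
\[R\sHom(i_*\cO,C)'\to R\sHom(i'_*\cO,C').\]
This is an isomorphism because $\pi$ is flat and $i_*\cO$ is coherent.
\end{proof}

\begin{corollary}\label{bcpairing}
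If $X$ is partially proper over $K$, then $\langle\xi',\phi'\rangle_{X'}=\langle\xi,\phi\rangle_X$ for all $\xi,\phi$. Suppose that $X$ is Stein and $A\in\DD^b_\coh(X)$, and put $E=\Ext^{-j}(A,\dc_X)$. Then the comparison map $H^j_c(X,A)\otimes_KK'\to H^j_c(X',A')$ is identified with the inclusion
\[E^\vee\otimes_KK'\hookrightarrow\Hom^{\mathrm{cont}}_K(E,K').\]
\end{corollary}
\begin{proof}
The first assertion follows from the square for the structure map of $X$. For the second, keep the notation of the proof of Proposition \ref{stein}. By flatness, $\mathcal Ext^{-j}(A',\dc_{X'})=\mathcal E'$. That proposition, applied over $K'$, gives
\[H^j_c(X',A')=\varinjlim_k\Hom^{\mathrm{cont}}_{K'}(\mathcal E(W_k)\widehat\otimes_KK',K')=\Hom^{\mathrm{cont}}_K(E,K').\qedhere\]
\end{proof}

\section{Smooth spaces and Beyer's trace map}

\subsection{Normalization by residues}
Let $f\colon X\to S$ be partially proper and smooth of pure relative dimension $d$. We write $\Omega^d_X$ for $\Omega^d_{X/S}$. Let $V\subseteq S$ and $U\subseteq f^{-1}(V)$ be open, and let $w=(w_1,\dots,w_d)$ be functions on $U$ whose zero locus $Z$ is finite over $V$. For $\eta\in\Omega^d_X(U)$, the \v Cech cocycle $\eta/(w_1\cdots w_d)$ on the covering $\{w_k\ne0\}$ of $U\setminus Z$ defines a class
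\[[\eta/w]\in H^d_Z(U,\Omega^d_X),\]
which is $\eta$ itself if $d=0$. It gives a section of $R^df_!\Omega^d_X$ over $V$. Given a morphism $c\colon\Omega^d_X[d]\to\dc_{X/S}$, we apply $t_{X/S}\circ Rf_!(c)$ to this section and obtain $\Res_c[\eta/w]\in\cO(V)$.

Call $z=(z_1,\dots,z_d)$ a \emph{coordinate system} if its zero locus $Z$ maps isomorphically to $V$. A function $g$ then has a Taylor expansion $\sum g_\nu z^\nu$ along $Z$, with $g_\nu\in\cO(V)$. We say that $c$ is \emph{normalized} if
\begin{equation}\label{norm}
\Res_c[g\,dz/z^{\nu+1}]=g_\nu
\end{equation}
for all $z$, $g$ and $\nu$, over $K$ and after every extension of the ground field. Here $z^{\nu+1}$ denotes the tuple $(z_k^{\nu_k+1})_k$.

The classes in \eqref{norm} are those coming from algebraic local cohomology along $Z$, and the right side is Grothendieck's residue. This residue does not depend on the chosen generators of the ideal of $Z$; see \cite[III.9]{Har} and \cite[Appendix A]{Con}. So it suffices to check \eqref{norm}, locally on $V$, for one coordinate system for each local section $Z$.

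\begin{proposition}\label{smooth}
There is a unique normalized morphism $c\colon\Omega^d_X[d]\to\dc_{X/S}$. It is an isomorphism, it commutes with extension of the ground field, and it equals $\theta$ if $X=S\times\Delta$.
\end{proposition}
\begin{proof}
We first check that $\theta$ is normalized. A local section of $S\times\Delta$ has a coordinate system $z=T-a$ with $a\in\cO(V)^n$. After shrinking $V$ we have $|a_k|\le sr_k$ for some $s<1$. The covering $\{|T_k|>sr_k\}$ then refines $\{z_k\ne0\}$. So $\Res_\theta[dz/z^{\nu+1}]$ is the coefficient of $(T_1\cdots T_n)^{-1}$ in the expansion of $\prod_k(T_k-a_k)^{-\nu_k-1}$ at infinity. This is $1$ for $\nu=0$ and $0$ otherwise. Formula \eqref{norm} follows by $\cO(V)$-linearity, since the class only depends on $g$ modulo the ideal $(z^{\nu+1})$.

Next let $i\colon W\to V\times\Delta$ be a chart. It is a regular immersion, so we have the fundamental local isomorphism $\Omega^d_W[d]\cong i^!\Omega^n[n]$ \cite[III.7]{Har}. Composing it with $i^!(\theta)$ and $\gamma$ gives an isomorphism $c_W\colon\Omega^d_W[d]\to\dc_{W/S}$. By Theorem \ref{bc}, this construction commutes with field extension.

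Let $z$ be a coordinate system on $W$. Locally along its zero locus, lift $z$ and $g$ to $V\times\Delta$, and choose generators $h=(h_1,\dots,h_{n-d})$ of the ideal of $W$. Then $(z,h)$ is a coordinate system on $V\times\Delta$. The fundamental local isomorphism sends a form $\eta$ to the class of $\eta\wedge dh$ in the top cohomology of the Koszul complex of $h$. Moreover, the Koszul complex of $(z^{\nu+1},h)$ is the tensor product of those of $z^{\nu+1}$ and $h$. Hence the map $i_*\Omega^d_W[d]\to\Omega^n[n]$ given by $\tr_i$ acts by
\[[g\,dz/z^{\nu+1}]\mapsto\pm[g\,dz\wedge dh/(z^{\nu+1},h)],\]
with a sign depending only on $n$ and $d$. Since $\theta$ is normalized, so is $\pm c_W$.

Any other normalized morphism on an open subset of $W$ is a multiple of this one by a function $u$. To see that $u=1$, we may assume that $K$ is algebraically closed. By the implicit function theorem, every rigid point $x$ then lies on the zero locus of a coordinate system. By \eqref{norm}, the Taylor expansion of $u$ there is $1$. Krull's intersection theorem gives $u=1$ in $\cO_x$, and hence $u=1$. This proves uniqueness. Since $\dc_{X/S}$ is a sheaf placed in degree $-d$, the local isomorphisms glue.
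\end{proof}

From now on we identify $\dc_{X/S}$ with $\Omega^d_X[d]$ by means of $c$, and write $\Res_X$ for $\Res_c$.

\subsection{Finite morphisms}

\begin{theorem}\label{finite}
Let $\alpha\colon X\to Y$ be a finite morphism between smooth partially proper $S$-spaces of pure relative dimension $d$, and consider $t_\alpha\colon\alpha_*\Omega^d_X\to\Omega^d_Y$. If $z$ is a coordinate system on $U\subseteq Y$ and $\eta\in\Omega^d_X(\alpha^{-1}U)$, then $t_\alpha(\eta)$ has the Taylor expansion
\begin{equation}\label{taylor}
t_\alpha(\eta)=\sum_\nu\Res_X\bigl[\eta/(\alpha^*z)^{\nu+1}\bigr]\,z^\nu\,dz .
\end{equation}
Over any open subset of $Y$ above which $\alpha$ is \'etale, $t_\alpha$ is given by \eqref{etale}.
\end{theorem}
\begin{proof}
By \eqref{norm}, the $\nu$-th coefficient is $\Res_Y[t_\alpha(\eta)/z^{\nu+1}]$. This class is the image under $t_\alpha$ of $[\eta/(\alpha^*z)^{\nu+1}]$. So \eqref{taylor} follows from Theorem \ref{trace}.

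For the last assertion we may assume that $K$ is algebraically closed, by Theorem \ref{bc}. It suffices to compare the two maps near each rigid point. Over a neighbourhood of such a point, a finite \'etale morphism is a disjoint union of isomorphisms. By \eqref{taylor} and \eqref{norm}, $t_\alpha$ is then the sum over the sheets, and so is \eqref{etale}.
\end{proof}

If $S$ is a point and $K$ is algebraically closed, each coefficient in \eqref{taylor} is a sum of Grothendieck residues at the points of a fibre. For example, let $K$ have characteristic $p$, and let $\alpha$ be the inseparable map $z=T^p$ of the affine line. Then we obtain the Cartier operator:
\[t_\alpha\Bigl(\sum_mb_mT^m\,dT\Bigr)=\sum_\nu b_{p\nu+p-1}\,z^\nu\,dz .\]

\begin{corollary}\label{beyer}
If $K$ is perfect and $X$ is a smooth connected Stein space, then $t_X$ is Beyer's trace map.
\end{corollary}
\begin{proof}
We recall Beyer's definition from \cite[Definition 4.2.4]{Bey97} and \cite[\S2]{Mal24}. Let $Z\subseteq X$ be a connected affinoid and $\varphi\colon Z\to\D^d$ a finite surjective separable morphism. The trace of the function field extension induces a map $\sigma\colon\varphi_*\Omega^d_Z\to\Omega^d_{\D^d}$. Let $\Delta$ be the open unit polydisc and $\mathring Z=\varphi^{-1}(\Delta)$. The space $X$ is exhausted by unions $\mathring W$ of connected components of such spaces $\mathring Z$. On $H^d_c(\mathring W,\Omega^d)$, Beyer's trace is the restriction of $\res\circ H^d_c(\Delta,\sigma)$.

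Since $\varphi$ is separable, it is \'etale above the complement of a hypersurface. There $\sigma$ agrees with $t_\varphi$ by Theorem \ref{finite}. The target $\Omega^d_\Delta$ is torsion-free, so they agree on all of $\Delta$. Theorem \ref{trace} gives $\res\circ H^d_c(\Delta,\sigma)=t_{\mathring Z}$, and this is the restriction of $t_X$.
\end{proof}

\section{Spaces with boundary}

Let $X$ be any space and $\omega\in\DD(X)$. The coordinate projections $\cN_X\to\cO_X$ attach to each $\xi\in H^0_c(X,c_0(\omega))$ a sequence of classes $\xi_m\in H^0_c(X,\omega)$. We call a linear form $t$ on $H^0_c(X,\omega)$ \emph{continuous} if $t(\xi_m)\to0$ for every such $\xi$.

\begin{theorem}\label{converse}
For a space $X$ with structure morphism $a$, the following are equivalent.
\begin{enumerate}[\normalfont(i)]
\item $X$ is partially proper.
\item $a^!K$ has coherent cohomology.
\item There are $\omega\in\DD^+_\coh(X)$ and a continuous linear form $t$ on $H^0_c(X,\omega)$ such that, for every rigid point $y$, the induced pairing $\kappa(y)\times\Hom(\kappa(y),\omega)\to K$ is non-zero.
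\end{enumerate}
\end{theorem}

We first show that the maximum principle fails near a boundary point.

\begin{lemma}\label{peak}
Suppose that $X$ has non-empty boundary. Then there are a closed subspace $Y$ of a quasi-Stein open subset of $X$, an open $O\subseteq Y$, and $h\in\cO(Y)$ with $|h|\le1$, such that $Z=O\cap\{|h|=1\}$ is an affinoid domain of positive dimension.
\end{lemma}
\begin{proof}
Let $W$ be an affinoid neighbourhood of a boundary point $x$. By \cite[2.5.2]{Ber90}, there is a power-bounded $g\in\cO(W)$ whose reduction at $x$ is transcendental over the residue field of $K$. In other words, $g\colon W\to\D$ sends $x$ to the Gauss point $\zeta$. Let $U\subseteq W$ be a quasi-Stein open neighbourhood of $x$ in $X$, and let $N\subseteq U$ be a Laurent domain of $W$ containing $x$.

The fibre $N_\zeta$ is a non-empty affinoid over the completed residue field of $\zeta$. Noether normalization gives a finite surjection $u=(u_1,\dots,u_m)$ from $N_\zeta$ to a closed unit polydisc. A small perturbation of $u$ has the same reduction, so it is finite \cite[6.3.5/1]{BGR}, and it is surjective for reasons of dimension. The fractions $v/w$ with $v,w\in\cO(W)$ and $w$ invertible on $N_\zeta$ are dense in $\cO(N_\zeta)$. We may therefore assume that $u_k=v_k/w_k$.

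Let $C\subseteq W$ be the zero locus of $v_1,\dots,v_m$. Then $C\cap N_\zeta=u^{-1}(0)$ is a non-empty zero-dimensional affinoid domain of $C_\zeta$. So $C_\zeta$ has an isolated point $x_0\in U$. Put $Y=C\cap U$. Choose an open neighbourhood $O$ of $x_0$ in $Y$ whose closure $\overline O$ is compact and meets $g^{-1}(\zeta)$ only in $x_0$.

Each point of $\D\setminus\{\zeta\}$ satisfies $|F|<1$ for some monic polynomial $F$ over the valuation ring of $K$. By compactness, there is a product $F$ of such polynomials for which $h=F(g)$ satisfies $|h|<1$ on $\overline O\setminus O$. Then $Z$ is open and closed in the affinoid $C\cap\{|h|=1\}$, so it is affinoid. It has positive dimension because it contains the non-rigid point $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Theorem \ref{coherent} shows that (i) implies (ii). If (ii) holds, take $\omega=a^!K$ and $t=\tr_a$. By $\Lambda$-linearity, $t(\xi_m)$ is the $m$-th term of the null sequence $\tau_a(\xi)$, so $t$ is continuous. The pairings in (iii) are perfect by Lemmas \ref{commute}(b) and \ref{formal}(ii).

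Now assume (iii), and suppose that $X$ has boundary. Take $Y,O,h,Z$ as in Lemma \ref{peak}, and let $\iota\colon Y\to X$ be the immersion. By Lemmas \ref{commute}(a) and \ref{formal}, condition (iii) also holds for $\iota^!\omega$ and $t\circ H^0_c(\tr_\iota)$. So we may assume that $X=Y$, which is quasi-Stein.

The affinoid $Z$ has infinitely many rigid points, and $\mathcal H^0(\omega)$ has only finitely many associated primes on $Z$. We can therefore choose a rigid point $y\in Z$ with $\Hom(\kappa(y),\mathcal H^0(\omega))=0$. Choose $u\colon\kappa(y)\to\omega$ such that the linear form $\ell(v)=t(u(v))$ on $\kappa(y)$ is non-zero.

Let $v\in\kappa(y)$. The class $u(v)\in H^0_{\{y\}}(X,\omega)$ maps to zero in $H^0(X,\omega)=\Gamma(X,\mathcal H^0(\omega))$. Hence $u(v)=\partial\eta$ for some $\eta\in H^{-1}(X\setminus\{y\},\omega)$. Since $|h|<1$ on $O\setminus Z$, the sequence $(h^m)_m$ is a section of $\cN_X$ there. We obtain a class
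\[\xi=\partial\bigl((h^m)_m\otimes\eta\bigr)\in H^0_Z(O,c_0(\omega)),\]
which defines a compactly supported class because $Z$ is compact. Its components are $\xi_m=h^m\partial\eta=u(h(y)^mv)$. The continuity of $t$ gives $\ell(h(y)^mv)\to0$ for every $v$.

The forms $\ell(\,\cdot\,v)$ exhaust the dual of the finite extension $\kappa(y)$ of $K$. So $h(y)^m\to0$, which contradicts $|h(y)|=1$.
\end{proof}

\end{document}
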